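\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\bf D}}
\newcommand{\E}{{\bf E}}
\newcommand{\F}{{\bf F}}
\newcommand{\dd}{{\bf d}}
\newcommand{\x}{{\bf x}}
\newcommand{\bxi}{{\boldsymbol\xi}}

\begin{document}
\title{Field-Energy of Several Charges and the Full Interparticle Potential in Logarithmic Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study point charges in logarithmic electrodynamics without the test-charge approximation. Every finite set of charges is shown to have a unique electrostatic field, whose energy is finite. The same statement is false in Born-Infeld theory: for two opposite charges closer than $1.909$ Born radii, part of the flux collapses onto a line and the field equations have no solution. We then derive the interaction energy at both ends of its range. At large separation $L$ the first correction to Coulomb's law is an attraction of type $1/L^4$, which dominates the known $1/L^5$ term. Both coefficients are found in closed form, with a proven $O(L^{-6})$ remainder. At short distances the energy of any cluster stays finite and varies linearly with its size, with a slope given by an optimal transport problem.
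\end{abstract}
\maketitle

\section{Introduction}

Nonlinear extensions of Maxwell theory have two classical motivations, the photon self-coupling induced by quantum effects \cite{Euler} and the search for a point charge of finite energy \cite{Born}. Logarithmic electrodynamics, which has also been used in black hole physics \cite{Soleng}, is among the simplest of them. Gaete and Helay\"el-Neto \cite{GH} showed that an isolated charge has finite field-energy in this model. They also found a $1/L^5$ correction to the potential of two charges at distance $L$, and introduced a minimal length to make the lowest-order potential finite at $L=0$. Corrections of the same type have been reported for other models \cite{GS,GH2}. The potential of Ref.~\cite{GH} is obtained by placing one charge in the undisturbed field of the other, which is exact only for an infinitesimal test charge.

Work beyond this approximation has mostly concerned Born-Infeld theory. Planar two-charge fields were studied with complex variables \cite{Ferraro}. Milgrom \cite{Milgrom} derived the constant short-distance force between two like charges, and Chru\'sci\'nski and Kijowski \cite{CK} computed the dipole moment that a weak uniform field induces on one charge. Approximate two-charge fields in a quartic model were given in Ref.~\cite{Breev}.

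Even the existence of the field of several charges is delicate. Theorem 1.1 of Ref.~\cite{Kiessling} asserts it in Born-Infeld theory for arbitrary charges and positions. The argument was questioned in Ref.~\cite{BDP}, and existence was proved for like charges and for small or distant ones \cite{BDP,BCF}. Byeon, Ikoma, Malchiodi and Mari \cite{BIMM} showed that the only possible obstruction is a \emph{light segment}, along which the electric field takes its limiting value. They also gave an unsolvable source, but it contains a specially chosen continuous density besides the point charges. We know of no earlier example made of point charges alone, and of no existence result for several charges in the logarithmic model.

Our aim is to settle the existence question in both theories and to obtain the interaction energy from the full nonlinear problem. In Section II we prove that the logarithmic field exists and has finite energy for any finite set of charges, and we give a two-charge counterexample for Born-Infeld theory. In Section III we derive the long-distance expansion (\ref{far}) and the short-distance law (\ref{near}), the latter for any number of charges of either sign. Section IV collects our conclusions.

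\section{The model under consideration}

The Lagrangian of Ref.~\cite{GH} is
\begin{equation}
{\cal L}=-\beta^2\ln\left[1+\frac{\cal F}{\beta^2}-\frac{{\cal G}^2}{2\beta^4}\right],\qquad
{\cal F}=\tfrac14F_{\mu\nu}F^{\mu\nu},\quad {\cal G}=\tfrac14F_{\mu\nu}\tilde F^{\mu\nu}.
\end{equation}
We take ${\bf B}=0$ and $\E=-\nabla\phi$, so that $|\E|$ is limited by $b=\sqrt2\,\beta$. Fields and charges are measured in units of $b$ and energies in units of $b^2$; we restore $b$ in the final formulas. Born-Infeld theory, with limiting field $b$, is treated in parallel. The static Lagrangian $W$ and the displacement are
\begin{equation}
W=\begin{cases}-\frac12\ln(1-\E^2), & p=1\ \ \text{(logarithmic)},\\[2pt] 1-\sqrt{1-\E^2}, & p=\frac12\ \ \text{(Born-Infeld)},\end{cases}
\qquad \D=W'(\E)=\frac{\E}{(1-\E^2)^p}.
\end{equation}
The energy density $H(\D)$ is the Legendre transform of $W$. Thus $\E=H'(\D)={\cal E}(|\D|)\,\D/|\D|$, where ${\cal E}(t)=2t/(1+\sqrt{1+4t^2})$ for $p=1$ and ${\cal E}(t)=t/\sqrt{1+t^2}$ for $p=\frac12$. In both cases ${\cal E}$ is increasing and concave, ${\cal E}=t-pt^3+O(t^5)$, and
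\begin{equation}
t\,(1-{\cal E})\le\tfrac12,\qquad H\le\D\cdot H'\le2H,\qquad 0<H''\le\min(1,|\D|^{-1}),\qquad |H'''|\le C\min(|\D|,|\D|^{-2}). \label{Hb}
\end{equation}
Here and below, $C$ is a constant that may change from line to line. Integrals are over all space unless indicated.

One charge $e=4\pi Q$ has $\D_0=Q\hat r/r^2$ and $\E_0=H'(\D_0)=-\nabla\phi_0$. Its energy $U_0(e)$ scales as $|e|^{3/2}$ and obeys $dU_0/de=\phi_0(0)$. In the logarithmic model $|\E_0|=b(\sqrt{r^4+a^4}-r^2)/a^2$ with $a^2=2|Q|/b$, so that
\begin{equation}
U_0(e)=\tfrac23\kappa\,b|e|a\simeq0.391\sqrt{\beta|e|^3},\qquad
\kappa\equiv\int_0^\infty\!\big(\sqrt{x^4+1}-x^2\big)dx=\frac{\Gamma(1/4)^2}{6\sqrt\pi}. \label{self}
\end{equation}
This is the value found in Ref.~\cite{GH}.

Now let $\rho=\sum_{i=1}^Ne_i\delta_{\x_i}$, with distinct points $\x_i$, and write $\langle\rho,\phi\rangle=\sum_ie_i\phi(\x_i)$. We call $\D$ \emph{admissible} if $\int H(\D)<\infty$ and $\nabla\cdot\D=\rho$ as distributions. We call $\phi$ admissible if $|\nabla\phi|\le1$, $\nabla\phi\in L^2$ and $\phi\to0$ at infinity. The energy of the charges is the least energy compatible with Gauss' law, and it has a dual functional:
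\begin{equation}
U=\inf_{\D}\int H(\D),\qquad J[\phi]=\langle\rho,\phi\rangle-\int W(\E).
\end{equation}
An admissible $\D$ lies in $L^1+L^2$. Testing Gauss' law with the compactly supported truncation ${\rm sgn}(\phi)(|\phi|-\epsilon)_+$ and letting $\epsilon\to0$ gives $\int\D\cdot\E=\langle\rho,\phi\rangle$ for every admissible pair. Hence
\begin{equation}
\int H(\D)-J[\phi]=\int\big[H(\D)+W(\E)-\D\cdot\E\big]\ge0, \label{gap}
\end{equation}
with equality exactly when $\D=W'(\E)$.

By a \emph{solution} we mean a potential with $|\nabla\phi|\le1$, vanishing at infinity, for which $W'(\E)$ is locally integrable and has divergence $\rho$. The same truncation shows that a solution has $\int\D\cdot\E<\infty$. It is therefore admissible and maximizes $J$. Since $J$ is strictly concave, there is at most one solution.

The Coulomb field $\D^C$ of $\rho$ is a convex combination of one-charge fields with charges $\pm\sum_i|e_i|$. Convexity of $H$ then gives
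\begin{equation}
U\le\int H(\D^C)\le U_0\Big(\sum_i|e_i|\Big). \label{Ubound}
\end{equation}
The difficulty is that $H$ grows only linearly, so a minimizing sequence may concentrate flux on a set of zero volume. We control this in four steps, valid for both models. The regularization and the cutoff in $|\D|$ follow an idea of Beck, Bul\'\i\v{c}ek, M\'alek and S\"uli \cite{BBMS}.

\emph{Step 1: regularization.} Smear each charge smoothly and radially over a ball of radius $n^{-1/2}$, and let $\D^C_n$ be the resulting Coulomb field. Then $\D_n^C-\D^C\to0$ in $L^1$, $\|\D^C_n\|_2=O(n^{1/4})$ and $\int H(\D_n^C)\le\int H(\D^C)$. Let $\D_n$ minimize $\int[H(\D)+\D^2/2n]$ among the $L^2$ fields with the same divergence as $\D_n^C$. The field $\E_n=H'(\D_n)+\D_n/n$ is a gradient. Its potential solves a uniformly elliptic equation with smooth data, so it is smooth \cite{GT}. Comparison with $\D_n^C$ and (\ref{Hb}) give
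\begin{equation}
\int\D_n\cdot\E_n\le C,\qquad \|\E_n\|_2\le C,\qquad \|\D_n/n\|_2\le Cn^{-1/2}. \label{apriori}
\end{equation}

\emph{Step 2: convergence.} Put $\varepsilon_n=|\D_n|/|\E_n|\ge\frac12$. Since ${\cal E}$ is concave, the matrix $\partial\D_n/\partial\E_n$ is at least $\varepsilon_n$. Let $\zeta$ be a smooth cutoff with compact support away from the charges. For large $n$ we have $\nabla\cdot\D_n=0$ and $\nabla\times\E_n=0$ there. Dropping the index $n$ and integrating by parts twice,
\begin{equation}
I\equiv\int\zeta^2\varepsilon|\nabla\E|^2\le\int\zeta^2\,\partial_lD_j\,\partial_jE_l
=\int\big[D_jE_l\,\partial_j\partial_l\zeta^2+2\zeta(\D\cdot\nabla\zeta)\nabla\cdot\E\big]\le C+C\sqrt I .
\end{equation}
The last step uses $\D^2/\varepsilon=\D\cdot\E$ and (\ref{apriori}). Thus $I\le C$ uniformly in $n$.

By Rellich's theorem and (\ref{apriori}), along a subsequence both $\E_n$ and $H'(\D_n)$ converge almost everywhere to $\E=-\nabla\phi$, with $\phi$ admissible. Fatou's lemma applied to $\D_n\cdot H'(\D_n)$ shows that $|\E|<1$ almost everywhere. Hence $\D_n\to\D\equiv W'(\E)$ almost everywhere, and
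\begin{equation}
\int\D\cdot\E<\infty. \label{DE}
\end{equation}

\emph{Step 3: Gauss' law away from the charges.} Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\eta$ be a test function supported away from the charges, and let $1\le t\le n$. With $\hat\D_n=\D_n/|\D_n|=\E_n/|\E_n|$, the equation $\nabla\cdot\D_n=0$ reads $\D_n\cdot\nabla|\D_n|=-|\D_n|^2\,\nabla\cdot\hat\D_n$. On the set $S_n=\{t\le|\D_n|\le2t\}\cap{\rm supp}\,\eta$ we have $\frac12\le|\E_n|\le3$. An integration by parts and the bound on $I$ therefore give
\begin{equation}
\Big|\int\chi(|\D_n|/t)\,\D_n\cdot\nabla\eta\Big|\le C\int_{S_n}|\D_n||\nabla\E_n|\le C\Big(\int_{S_n}|\D_n|\Big)^{1/2},
\end{equation}
with $C$ independent of $t$ and $n$. Let $n\to\infty$ and then $t\to\infty$. Since $\D$ is locally integrable, we obtain $\int\D\cdot\nabla\eta=0$.

This extends to test functions that merely vanish at the $\x_i$, because cutting them off near these points changes $\nabla\eta$ by a bounded amount on a shrinking set. Consequently $\nabla\cdot\D=\rho'\equiv\sum_ie_i'\delta_{\x_i}$. The charges $e_i'$ may still differ from the $e_i$.

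\emph{Step 4: the missing flux.} For an admissible $\eta$ of compact support,
\begin{equation}
\int\D_n\cdot(\E_n+\nabla\eta)=\int\D^C_n\cdot(\E_n+\nabla\eta)\longrightarrow\langle\rho,\phi-\eta\rangle .
\end{equation}
Indeed, $\int\D_n^C\cdot\D_n/n=O(n^{-1/4})$, while $H'(\D_n)$ is bounded in $L^2\cap L^\infty$. By (\ref{Hb}) the integrand on the left is at least $-\frac12$ on the support of $\eta$, and it is nonnegative elsewhere. Fatou's lemma yields $\langle\rho',\phi-\eta\rangle\le\langle\rho,\phi-\eta\rangle$. In terms of $\sigma=\rho-\rho'$, this says $\langle\sigma,\eta\rangle\le\langle\sigma,\phi\rangle$.

Any values with $|\eta(\x_i)-\eta(\x_j)|\le|\x_i-\x_j|$ are taken by some such $\eta$. So $\sigma$ is neutral, and $\phi$ maximizes $\langle\sigma,\cdot\rangle$ among $1$-Lipschitz functions. By Kantorovich-Rubinstein duality \cite{Villani}, this maximum is the least cost of transporting the positive part of $\sigma$ to its negative part. There are thus $m_{ij}\ge0$ with
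\begin{equation}
\sigma=\sum_{i\ne j}m_{ij}(\delta_{\x_i}-\delta_{\x_j}),\qquad
m_{ij}>0\ \Longrightarrow\ \phi(\x_i)-\phi(\x_j)=|\x_i-\x_j| . \label{strings}
\end{equation}
Flux can be lost only along light segments joining the charges.

Add to $\D$ a flux $m_{ij}$ inside a thin double cone with tips $\x_i$ and $\x_j$, for each pair. The result is admissible for $\rho$. As $H$ is $1$-Lipschitz, its energy exceeds $\int H(\D)+\sum m_{ij}|\x_i-\x_j|=J[\phi]$ by as little as we wish. Together with (\ref{gap}) this proves, in both models,
\begin{equation}
U=J[\phi]=\max J . \label{dual}
\end{equation}

We now show that the logarithmic model has no light segments. Suppose $\phi(\x_i)-\phi(\x_j)=|\x_i-\x_j|=\ell$. Take the $z$ axis from $\x_i$ to $\x_j$ and let $y$ be the distance from it. The bound $|\nabla\phi|\le1$ forces $\phi$ to drop by at least $\ell-2\sqrt{\ell^2/9+y^2}\ge\ell/3-3y^2/\ell$ between $z=\ell/3$ and $z=2\ell/3$. Using $1-\E^2\le2(1-E_z)$ and then the Cauchy-Schwarz inequality,
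\begin{equation}
\int_{\ell/3}^{2\ell/3}(1-\E^2)\,dz\le\frac{6y^2}{\ell},\qquad
\int_{\ell/3}^{2\ell/3}\frac{dz}{1-\E^2}\ge\frac{\ell^3}{54\,y^2}. \label{logdiv}
\end{equation}
The last expression is not integrable against $y\,dy$. But for $p=1$ we have $(1-\E^2)^{-1}=1+\D\cdot\E$, which is locally integrable by (\ref{DE}). Hence all $m_{ij}$ vanish and $\rho'=\rho$. We have proved the following.

\emph{In logarithmic electrodynamics, every finite set of point charges has exactly one electrostatic solution. Its field-energy equals $U$ and is at most $U_0(\sum_i|e_i|)\simeq0.391\sqrt\beta\,(\sum_i|e_i|)^{3/2}$.}

Let us compare with Born-Infeld theory. There (\ref{logdiv}) only requires $|\D|$ to grow like $1/y$, which is integrable, and we shall see that light segments do form. Place $e>0$ at the origin and $-e$ on the axis at $z=L$. We use an exact solution as a barrier. Solutions built from light-cone variables and elliptic functions are familiar from membrane theory \cite{Hoppe}, and we verify the one we need directly.

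Let $u(s)$ solve
\begin{equation}
u''=-u^3,\qquad u(0)=0,\qquad u'(0)=A\equiv\frac{\sqrt2\,\varpi^2}{L^2},\qquad \varpi=2\int_0^1\frac{dx}{\sqrt{1-x^4}}\simeq2.622 .
\end{equation}
From $u'^2+u^4/2=A^2$, the function $u$ is positive on $(0,L)$, peaks at $L/2$ and vanishes at $L$. Then $g=-u'/u$ obeys $g'=g^2+u^2$ and increases from $-\infty$ to $\infty$. For $y>0$ define $s(z,y)\in(0,L)$ and $\Phi$ by
\begin{equation}
z=s+\tfrac14y^2g(s),\qquad \Phi=\tfrac12L+z-2s=\tfrac12L-s+\tfrac14y^2g(s).
\end{equation}
With $M=1+y^2g'/4$ one finds $\partial_zs=1/M$ and $\partial_ys=-yg/2M$, whence $1-|\nabla\Phi|^2=y^2u^2/M^2$. The displacement of $\Phi$ is
\begin{equation}
D_z=\frac{1-y^2g'/4}{yu}=\frac{\partial_yS}{y},\qquad D_y=-\frac gu=-\frac{\partial_zS}{y},\qquad
S=\frac yu\Big[1+\frac{y^2}{12}(g^2-u^2)\Big]. \label{stream}
\end{equation}
The expressions in terms of $S$ follow from $(1/u)'=g/u$ and $[(g^2-u^2)/u]'=3gg'/u$. They show that the displacement is divergence-free off the axis. We need three properties in the layer $0\le z\le L/2$, where $s\le L/2$ and $g\le0$.

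(a) $\Phi$ equals $L/2$ at the origin and vanishes on the plane $z=L/2$. Since $|g|\ge(L/2-s)\min g'$, we have $\Phi\le0$ for $y^2\ge4/\min g'$.

(b) Near the origin $u\simeq As$, $g\simeq-1/s$ and $r\le Cs$, so the displacement is $O(1/yr)$ and locally integrable. No flux leaves the axis, because $S\to0$ there. On the plane $z=0$ we have $y^2=4s/|g|$, so $S\to8/(3A)$ as $y\to0$. The flux leaving the origin into $z>0$ is therefore $16\pi/(3A)$.

(c) $D_z\le0$ on the plane $z=0$. Indeed $1/|g|$ vanishes at $s=0$ and has the increasing derivative $g'/g^2=1+u^4/u'^2$. Hence $sg'/g^2\ge1/|g|$, which is $y^2g'/4\ge1$.

Now set $\Psi(z,y)=\Phi(|z|,y)$ in the slab $|z|\le L/2$, with fields $\E_\Psi$ and $\D_\Psi$. By (b) and (c), its source is a point charge at the origin together with a nonpositive surface charge. For any Lipschitz $\eta\ge0$ of compact support that vanishes outside the slab,
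\begin{equation}
-\int\D_\Psi\cdot\nabla\eta\le e_*\,\eta(0),\qquad e_*=\frac{32\pi}{3A}=\frac{32\pi L^2}{3\sqrt2\,\varpi^2}. \label{sub}
\end{equation}

The maximizer $\phi$ for the pair is unique, hence odd about the plane $z=L/2$. Suppose that it has no light segment between the charges. Then $\phi(0)<L/2$, and $\phi$ is a solution by (\ref{strings}). Testing Gauss' law with $\min(\phi,0)$ restricted to $z<L/2$ shows that $\phi\ge0$ in that half-space. By (a), the function $\eta=(\Psi-\phi)_+$, extended by zero outside the slab, is allowed in (\ref{sub}) and has $\eta(0)>0$. Convexity of $W$ gives
\begin{equation}
0\le\int_{\eta>0}(\D_\Psi-\D)\cdot(\E_\Psi-\E)=-\int(\D_\Psi-\D)\cdot\nabla\eta\le(e_*-e)\,\eta(0),
\end{equation}
so that $e\le e_*$.

For every $e>e_*$, then, $\phi$ drops by exactly $L$ from the positive to the negative charge. (The opposite sign would make $J$ negative.) It is the unique minimizer of $\int W$ under this constraint, so neither $\phi$ nor the charges $\pm e'$ of its displacement depend on $e$; this rigidity of light segments was noticed in Ref.~\cite{BIMM}. By (\ref{strings}), $e'\le e$ for all $e>e_*$. Hence $e'\le e_*<e$, and $\phi$ violates Gauss' law. Any solution would have to coincide with $\phi$, so we reach the following conclusion.

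\emph{The Born-Infeld equations with two point charges $\pm e=\pm4\pi Q$ have no electrostatic solution when}
\begin{equation}
L<L_*=\varpi\Big(\frac{3\sqrt2}{8}\Big)^{1/2}\sqrt{\frac Qb}\simeq1.909\sqrt{\frac Qb}. \label{Lstar}
\end{equation}

The least energy is approached by concentrating the flux $e-e'$ on the segment between the charges. This is a counterexample to Theorem 1.1 of Ref.~\cite{Kiessling}. The original proof there infers the field equation from $|\E|<1$ almost everywhere. In our example that inequality holds, but the equation is satisfied with the wrong charges.

\section{Interaction energy}

For two charges at distance $L$ we define, in either model,
\begin{equation}
V(L)=U-U_0(e_1)-U_0(e_2).
\end{equation}
By (\ref{gap}), each admissible $\D$ bounds $V$ from above and each admissible $\phi$ bounds it from below. We construct matching bounds, first for large $L$.

The effect missed by a test charge is that each charge is polarized by the other. Put one charge in a weak uniform field $\F$ and write $\delta\phi=-f(r)\,\F\cdot\hat r$. With $E=|\E_0|$ and $D=|Q|/r^2$, the linearized Gauss law and its regular solution are
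\begin{equation}
\Big(r^2\frac{dD}{dE}f'\Big)'=\frac{2D}{E}f,\qquad f(r)=\frac32\Big[r-E(r)\int_0^r\frac{dr'}{E(r')}\Big].
\end{equation}
To check this, note that $r^2(dD/dE)f'=(3|Q|/r)\int_0^rdr'/E$ and differentiate. Near the origin $f'$ and $f/r$ are $O(1-E^2)$. At infinity $f=r-\alpha/r^2+O(r^{-3})$, with the polarizability
\begin{equation}
\alpha=\frac32\int_0^\infty\Big(\frac{|Q|}{E}-r^2\Big)dr=
\begin{cases}\frac34\kappa\,(2|Q|/b)^{3/2}, & p=1,\\[2pt] \frac32\kappa\,(|Q|/b)^{3/2}, & p=\frac12 .\end{cases} \label{alpha}
\end{equation}
For $p=\frac12$ this response problem was solved in Ref.~\cite{CK}.

Write $h=H''(\D_0)$, $\psi=(r-f)\,\F\cdot\hat r$ and $\delta\D=\F+\dd$, so that $h(\F+\dd)=\F-\nabla\psi$. The field $\dd$ is $O(r^{-2})$ at the origin and carries no net flux, so it is divergence-free as a distribution. At infinity $\psi\simeq\alpha\F\cdot\hat r/r^2$ and $\dd\cdot\hat r\simeq2\alpha\F\cdot\hat r/r^3$. Over a large ball the divergence theorem gives $\int\nabla\psi\to\frac{4\pi}3\alpha\F$, $\int\dd\to\frac{8\pi}3\alpha\F$ and $\int\dd\cdot\nabla\psi\to0$. Therefore
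\begin{equation}
\int\Big[\tfrac12\F\cdot(h-1)\F+\F\cdot(h-1)\dd+\tfrac12\dd\cdot h\,\dd\Big]
=-\tfrac12\int\big[\F\cdot(\nabla\psi+\dd)+\dd\cdot\nabla\psi\big]=-2\pi\alpha\F^2 . \label{pol}
\end{equation}

Return to the pair. Let $\D_i,\E_i,\phi_i,h_i$ refer to charge $i$ alone, and let $r_i=|\x-\x_i|$. Let $\dd_i,\psi_i$ be its response to $\F_i$, where $\F_1=\D_2(\x_1)$ and $\F_2=\D_1(\x_2)$. Our trial displacement is
\begin{equation}
\D=\D_1+\D_2+\dd,\qquad \dd=\dd_1+\dd_2 . \label{trialD}
\end{equation}
By symmetry it suffices to estimate errors in the half-space $\Pi=\{r_1\le r_2\}$, where we write $r=r_1$. With constants depending only on the charges, we have there
\begin{gather}
|\D_2|\le C\min(L^{-2},|\D_1|),\qquad |\D_2-\F_1|\le CrL^{-3},\qquad |h_1-1|\le C(1+r)^{-4},\nonumber\\
|\dd_1|+|\dd_2|\le CL^{-2}r^{-2}(1+r)^{-1},\qquad |\dd_2|+|\nabla\psi_2|\le CL^{-2}r_2^{-3}. \label{sizes}
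\end{gather}
In the ball $r\le L/2$, the difference $\D_2-\F_1$ is a term linear in $\x-\x_1$ plus $O(r^2L^{-4})$. Since $h_1$ and $\dd_1$ are even in $\x-\x_1$, expressions of first order in the linear term integrate to zero over this ball.

\emph{The Coulomb part of the trial field.} Define $Z$ by
\begin{equation}
H(\D_1+\D_2)=H(\D_1)+H(\D_2)+\E_1\cdot\D_2+\E_2\cdot\D_1-\D_1\cdot\D_2+Z,
\end{equation}
and split $H=\frac12\D^2+H_4+H_6$, where $H_4=-\frac p4|\D|^4$ and $H_6=O(|\D|^6)$ for small fields. In $\Pi$ put $Z=\frac12\D_2\cdot(h_1-1)\D_2+Y$. The quadratic and quartic parts of $H$ cancel identically in $Y$. Taylor's formula gives $|Y|\le C|\D_1|^3|\D_2|^3$ for $r\ge1$ and $|Y|\le C|\D_1||\D_2|^3$ for $r\le1$, so $\int_\Pi|Y|=O(L^{-6})$.

Next write $h_1-1=H_4''(\D_1)+H_6''(\D_1)$. The two pieces are separately singular at the charge. We therefore use finite parts, removing balls of radius $\epsilon$ about the charges and discarding negative powers of $\epsilon$, which cancel in the sum. The piece from $H_4$ is
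\begin{equation}
Z_4=-\tfrac p2\big[\D_1^2\D_2^2+2(\D_1\cdot\D_2)^2\big],
\end{equation}
and it has the same form in both half-spaces. Since $\D_1\cdot\D_2=Q_1Q_2(r_1^2+r_2^2-L^2)/(2r_1^3r_2^3)$, it is a combination of terms $r_1^{-2j}r_2^{-2k}$ with positive integers $j,k$ and $j+k\ge4$. Only odd powers of $\epsilon$ occur, so the finite parts are given by analytic continuation of the Riesz composition formula \cite{Landkof},
\begin{equation}
\int\frac{d^3x}{r_1^{2j}r_2^{2k}}=\pi^{3/2}\,\frac{\Gamma(\frac32-j)\Gamma(\frac32-k)\Gamma(j+k-\frac32)}{\Gamma(j)\Gamma(k)\Gamma(3-j-k)}\,L^{3-2j-2k}.
\end{equation}
They all vanish, because of the pole of $\Gamma(3-j-k)$.

The matrix $H_6''(\D_1)$ is even and bounded by $Cr^{-4}(1+r)^{-4}$. In that piece we may thus replace $\D_2$ by $\F_1$, and $\Pi$ by all space, at a cost $O(L^{-6})$. We may then add back $\frac12\F_1\cdot H_4''(\D_1)\F_1$, which is homogeneous of degree $-4$ and has zero finite part. The outcome is
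\begin{equation}
\int H(\D_1+\D_2)=U_0(e_1)+U_0(e_2)+e_2\phi_1(\x_2)+e_1\phi_2(\x_1)-\frac{e_1e_2}{4\pi L}
+\frac12\sum_i\int\F_i\cdot(h_i-1)\F_i+O(L^{-6}). \label{partA}
\end{equation}

\emph{The induced part.} Expand $H(\D)$ to second order in $\dd$, and subtract $\int(\E_1+\E_2)\cdot\dd=0$ from the linear term. By (\ref{Hb}) and (\ref{sizes}), in $\Pi$ and for $0\le t\le1$,
\begin{align}
H'(\D_1+\D_2)-\E_1-\E_2&=(h_1-1)\D_2+O\big(L^{-4}(1+r)^{-2}\big),\nonumber\\
H''(\D_1+\D_2+t\dd)&=h_1+O\big(L^{-2}\min(1,r^2)\big).
\end{align}
These errors are multiplied by $|\dd|$ and $|\dd|^2$ respectively, and integrate to $O(L^{-6})$. The remaining terms that contain $\dd_2$ contribute $O(L^{-7}\ln L)$. Replacing $\D_2$ by $\F_1$ costs $O(L^{-6})$ by parity, and extending $\Pi$ to all space costs $O(L^{-7})$. Hence
\begin{equation}
\int H(\D)-\int H(\D_1+\D_2)=\sum_i\int\Big[\F_i\cdot(h_i-1)\dd_i+\tfrac12\dd_i\cdot h_i\dd_i\Big]+O(L^{-6}). \label{partB}
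\end{equation}

\emph{The lower bound.} It remains to find a potential for which the gap (\ref{gap}) is $O(L^{-6})$. Let
\[
R_1(\x)=(\phi_2+\psi_2)(\x)-(\phi_2+\psi_2)(\x_1)+\F_1\cdot(\x-\x_1),
\]
and define $R_2$ likewise. Both $R_i$ and $\nabla R_i$ are $O(L^{-3})$ for $r_i\le2$. With the cutoff $\chi$ of Section II we take
\begin{equation}
\phi=\sum_i\big[\phi_i+\psi_i-\chi(r_i)R_i\big].
\end{equation}

For $r\le1$ this gives $\E=\E_1+h_1(\F_1+\dd_1)$. The second term is $O(L^{-2}(1-\E_1^2))$, so $|\E|<1$ for large $L$. As $|W'''|\le C(1-\E^2)^{-p-2}$, we get $W'(\E)=\D_1+\F_1+\dd_1+O(L^{-4}|\D_1|)$. The integrand of (\ref{gap}) is the second-order Taylor remainder of $H$ between $W'(\E)$ and $\D$. By (\ref{Hb}) it is at most
\begin{equation}
C\,\frac{|\D-W'(\E)|^2}{|\D_1|}\le C\big(L^{-8}|\D_1|+L^{-6}\big).
\end{equation}

In the rest of $\Pi$, both $|\E|$ and $|H'(\D)|$ stay away from $1$. The integrand is then at most $C|H'(\D)-\E|^2$, where
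\begin{equation}
H'(\D)-\E=(h_1-1)(\D_2-\F_1)+(\D_2-\E_2)+h_1\dd_2+\nabla\psi_2-\nabla(\chi R_1)+O(L^{-4}r^{-2}).
\end{equation}
By (\ref{sizes}) every term has $L^2$ norm $O(L^{-3})$. The gap is therefore $O(L^{-6})$, and the trial field (\ref{trialD}) gives $U$ to this accuracy.

We now add (\ref{partA}) and (\ref{partB}), use (\ref{pol}), and insert $\phi_i=Q_i/r_i-pQ_i^3/(5r_i^5)+O(r_i^{-9})$. For any two charges $e_i=4\pi Q_i$, the result is
\begin{equation}
V(L)=4\pi\left[\frac{Q_1Q_2}{L}-\frac{\alpha_1Q_2^2+\alpha_2Q_1^2}{2L^4}-\frac{p\,Q_1Q_2(Q_1^2+Q_2^2)}{5b^2L^5}\right]+O(L^{-6}), \label{far}
\end{equation}
with $\alpha_i$ given by (\ref{alpha}). For the pair $\pm e$ of Ref.~\cite{GH}, with $a^4=e^2/(8\pi^2\beta^2)$, it becomes
\begin{equation}
V(L)=-\frac{e^2}{4\pi L}\left[1+\frac{\Gamma(1/4)^2}{8\sqrt\pi}\,\frac{a^3}{L^3}-\frac1{10}\,\frac{a^4}{L^4}+O\Big(\frac{a^5}{L^5}\Big)\right]. \label{farpair}
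\end{equation}
The relative correction found in Ref.~\cite{GH} is $-a^4/(20L^4)$. The full problem doubles that term and adds a larger one of opposite sign. The new term is attractive for all signs of the charges. It is proportional to $\beta^{-3/2}$, so no expansion in powers of $1/\beta^2$ can produce it.

We turn to short distances, where any number of charges can be treated. Put them at $\x_i=L\bxi_i$ with the $\bxi_i$ fixed. After an overall change of sign we may assume $e=\sum_ie_i\ge0$. With a bar denoting the average over directions $\hat r$, define
\begin{equation}
T=\max_{|v_i-v_j|\le|\bxi_i-\bxi_j|}\Big\{\sum_ie_iv_i-e\;\overline{\max_i\,(v_i+\hat r\cdot\bxi_i)}\Big\}. \label{T}
\end{equation}
This is the dual form of a transport problem. Flux is carried from the positive charges to the negative ones and, uniformly in angle, to a distant sphere, whose radius is subtracted from the length travelled. We show that $U=U_0(e)+LT+o(L)$.

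For the upper bound take any admissible $\phi$ and put $v_i=\phi(\x_i)/L$. On a sphere of radius $R$,
\begin{equation}
\phi(R\hat r)\ge\max_i\big(Lv_i-|R\hat r-L\bxi_i|\big)\ge L\max_i(v_i+\hat r\cdot\bxi_i)-R-CL^2/R .
\end{equation}
Let $\D_0$ be the field of the total charge placed at the origin. Then $e\,\overline{\phi(R\hat r)}=\int_{r>R}\D_0\cdot\E\le\int_{r>R}H(\D_0)+\int W(\E)$, and $eR=\int_{r<R}|\D_0|$. Combining these relations,
\begin{equation}
J[\phi]\le U_0(e)+LT+\frac{CL^2}{R}+\int_{r<R}\big[|\D_0|-H(\D_0)\big].
\end{equation}
The last integral is $O(R^3|\ln R|)$ by (\ref{Hb}). Choosing $R=\sqrt L$ and using (\ref{dual}), we find $U\le U_0(e)+LT+O(L^{3/2}|\ln L|)$.

For the lower bound let the $v_i$ attain (\ref{T}). If $e=0$, extend them to a compactly supported $1$-Lipschitz function $v$. The potential $(1-\delta)L\,v(\x/L)$ has $J=(1-\delta)LT+O(L^3)$ for each $\delta\in(0,1)$, which suffices. If $e>0$, take
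\begin{equation}
\phi=\max_iw_i,\qquad w_i(\x)=\phi_0(\x-L\bxi_i)+Lv_i\chi(r),
\end{equation}
which is admissible for small $L$. Since $\phi_0(\x)=\phi_0(0)-r+O(r^3)$, the constraints in (\ref{T}) give $\phi(\x_i)=\phi_0(0)+Lv_i+O(L^3)$.

At fixed $\x\neq0$ we have $w_i=\phi_0+L\gamma_i+O(L^2)$, with $\gamma_i=\E_0\cdot\bxi_i+v_i\chi$. The function $W(\E_0)$ and its gradient are integrable, so $[W(\nabla w_i)-W(\E_0)]/L\to-\D_0\cdot\nabla\gamma_i$ in $L^1$. For almost every $\x$ a single index maximizes $\gamma_i$, and it also maximizes $w_i$ once $L$ is small. Integrating along rays, we conclude that
\begin{equation}
\lim_{L\to0}\frac1L\int\big[W(\nabla\phi)-W(\E_0)\big]=-\int\D_0\cdot\nabla\max_i\gamma_i=e\;\overline{\max_i\,(v_i+\hat r\cdot\bxi_i)} .
\end{equation}
Thus $J[\phi]=U_0(e)+LT+o(L)$. The two bounds agree, and for every cluster
\begin{equation}
U=U_0\Big(\sum_ie_i\Big)+b\,T\,L+o(L). \label{near}
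\end{equation}
In particular, the bound (\ref{Ubound}) becomes sharp as like charges merge.

For two charges with $|\bxi_1-\bxi_2|=1$, set $t=v_2-v_1$. Then $T=\max_{|t|\le1}[e_2t-e(1+t)^2/4]$, and so
\begin{equation}
V(L)=U_0(e_1+e_2)-U_0(e_1)-U_0(e_2)+o(L)+bL\times
\begin{cases}-\dfrac{e_1e_2}{|e_1+e_2|}, & e_1e_2>0,\\[8pt] \min(|e_1|,|e_2|), & e_1e_2<0 .\end{cases}
\end{equation}
The first line, for Born-Infeld theory, is the case treated by Milgrom \cite{Milgrom}. As a many-body example, take equal charges whose positions are permuted transitively by a symmetry group. The expression in (\ref{T}) is concave in the $v_i$, so they may be taken equal. Then $T$ is $-e/2$ times the mean width of the convex hull of the $\bxi_i$.

More can be said for the pair $\pm e$. Let $c_p$ be the infimum of $\int W(\nabla v)$ over admissible $v$ whose drop $\Delta v$ between two points at unit distance equals $1$. This number is finite. To see it, take $v=\frac14(r_2-r_1)(3-r_1-r_2)_+$, where $r_1,r_2$ are the distances to the two points. The gradients of $r_2\pm r_1$ are orthogonal, which gives $1-|\nabla v|^2\ge3[(r_1+r_2)^2-1]/(16r_1r_2)$. The logarithm of the right side is locally integrable.

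Rescaling (\ref{dual}) gives
\begin{equation}
\frac{eL-U}{L^3}=\min_v\Big[\frac e{L^2}(1-\Delta v)+\int W(\nabla v)\Big]\le c_p .
\end{equation}
As $L\to0$ the minimizers have $\Delta v\to1$, and a subsequence converges locally uniformly with gradients converging weakly in $L^2$. By lower semicontinuity of $\int W$, the minimum tends to $c_p$. Therefore
\begin{equation}
V(L)=-2U_0(e)+beL-c_p\,b^2L^3+o(L^3). \label{dipole}
\end{equation}
Section II tells us how the two models differ here. In Born-Infeld theory $\Delta v=1$ for $L<L_*$, and the remainder in (\ref{dipole}) vanishes identically. In the logarithmic model the unique minimizer has $\Delta v<1$, and the remainder is strictly positive for every $L$.

Finally, a reflection argument in the spirit of Ref.~\cite{Bachas} connects the two ends of the range. Take an admissible $\D$ for charges $e$ and $-e$ at $z=-l_1$ and $z=l_2$, and cut it along $z=0$. Extend each half by reflection, with $D_z$ even and the tangential components odd. This produces admissible fields for pairs $\pm e$ at distances $2l_1$ and $2l_2$, so
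\begin{equation}
V(2l_1)+V(2l_2)\le2V(l_1+l_2).
\end{equation}
By (\ref{dual}) $V$ is Lipschitz continuous, so it is concave. Being bounded below, it is also nondecreasing. The attraction therefore falls monotonically from the value $be$ at contact to the Coulomb force at large distances.

\section{Final Remarks}

The finite field-energy of logarithmic electrodynamics extends from one charge to any finite set of charges, and the corresponding field always exists. Born-Infeld theory lacks the second property, because the flux between nearby opposite charges partly collapses onto a line. The distinction comes from the transverse integral of (\ref{logdiv}), whose divergence forbids such a collapse in the logarithmic model.

The interaction energy of the full problem differs from the test-charge potential already in the first correction to Coulomb's law, which is the polarization term in (\ref{far}). At contact it is finite without a minimal length, and its slope depends on the model only through the limiting field.

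Some questions remain. We have constructed the logarithmic field as a distributional solution and have not proved that it is smooth away from the charges. The constants $c_p$ have not been evaluated, and (\ref{Lstar}) is a sufficient condition for collapse that we do not claim to be sharp. All our results concern fixed charges. The collapse of Born-Infeld flux suggests that a dynamical theory of opposite point charges in that model should allow flux strings between them.

\end{document}
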